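# Intrinsic Location Parameter of a Diffusion Process by the Method of Characteristics

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Darling defined a coordinate-free substitute for the mean of $\psi(X_\delta)$, where $X$ is a diffusion and $\psi$ is a map between manifolds, and found its first-order term in the noise intensity. His proof differentiates a forward-backwards system of SDE twice in a parameter, and then converts the result to intrinsic form. We give a shorter proof which uses no stochastic calculus. Integrating the heat equation along the flow of the drift expresses the first-order term through the second fundamental forms of a single family of maps. The intrinsic formula then follows from the chain rule, and the coordinate formula from Fubini's theorem. Degenerate diffusions and random initial values are included. For the latter we also identify exactly the integrability which the original statement leaves implicit.

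RESUME: Nous donnons une démonstration courte, sans calcul stochastique, des formules de Darling pour le paramètre intrinsèque de centrage d'une diffusion. Elle consiste à intégrer l'équation de la chaleur le long du flot de la dérive. La diffusion peut être dégénérée, et sa valeur initiale aléatoire.

## 1 Introduction

### 1.1 Background

On a manifold, the expectation of a random point may be replaced by the initial value of a martingale which ends at that point; see Emery and Mokobodzki [5]. Darling [1] applied this idea to $\psi(X_\delta)$, and used the heat flow of harmonic mappings to select the martingale. His main result (Theorems 4.5 and 4.7 of [1]) computes the small-noise approximation to its initial value. It underlies the nonlinear filter of [2].

The only proof known to us is that of [1, Section 6]. It derives the first and second variation equations of the diffusion and of a backwards SDE, evaluates Gaussian moments to reach a coordinate formula, and checks by a further calculation that this formula is intrinsic.

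The tools used here instead are classical. Computing small-noise corrections along the characteristics of the noiseless equation is standard for scalar equations; see Fleming [6], and Fleming and Souganidis [7]. In Euclidean space, the second derivative of a flow integrated against a diffusion matrix appears in the stochastic Alekseev-Gröbner formulas of Hudde, Hutzenthaler, Jentzen and Mazzonetto [9, Theorem 1.1] and of Del Moral and Singh [3, Theorem 1.2]. That term is the flat counterpart of the integral in (1) below. No theorem from these papers, and no lemma from [1], is used in our proof.

### 1.2 Main Results

Let $X$ have generator $\xi+\frac12\Delta$, diffusion variance $\alpha$, and initial covariance $\Sigma_0$ about a point $x_0$. Write $\phi_t$ for the flow of $\xi$, and put
$$x_t\equiv\phi_t(x_0),\qquad f_t\equiv\psi\circ\phi_{\delta-t}.$$
We show that the approximate intrinsic location parameter of $\psi(X_\delta)$ is
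$$I\equiv\frac12\Big\{\nabla df_0(x_0)(\Sigma_0)+\int_0^\delta\nabla df_t(x_t)(\alpha(x_t))\,dt\Big\}.\tag{1}$$
Thus the variance which enters at time $t$ acts through the second fundamental form of the map $f_t$ which remains to be applied.

The simplification comes from proving (1) first. It can be read off from the heat equation, and each of Darling's two formulas results from one substitution into it. Sections 2 and 3 give the definitions and statements, Section 4 an example, and Section 5 the proof.

## 2 Geometry of the Diffusion Process

### 2.1 The Model

Let $N$ and $M$ be smooth manifolds carrying torsion-free connections $\Gamma$ and $\bar\Gamma$, with $C^1$ Christoffel symbols. Let $\psi:N\to M$ be $C^2$. The diffusion on $N$ has generator $\xi+\frac12\Delta$, where
$$\Delta=\sum_{i,j}\alpha^{ij}\Big\{D_{ij}-\sum_k\Gamma^k_{ij}D_k\Big\},$$
and $\alpha(x)\equiv(\sigma\cdot\sigma)(x)\in T_xN\otimes T_xN$ is continuous and possibly degenerate.

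In [1], $\Gamma$ is constructed from $\alpha$ and a generalized inverse, and $\bar\Gamma$ is a Levi-Civita connection. We need no property of these particular choices. We take $\xi$ to be $C^2$, since $D^2\xi$ occurs in the formula to be proved, and we suppose as in [1] that its flow exists up to time $\delta$.

For a linear map $A$, write $A_*(v\otimes w)\equiv Av\otimes Aw$, so that $A_*S=ASA^T$ in matrix terms. For a differentiable map $f$, the push-forward $f_*$ is the action of $df$ on vectors or tensors. Norms on tangent spaces may be chosen arbitrarily.

### 2.2 Three Formulas from Calculus

#### 2.2.a Composition

The second fundamental form of a $C^2$ map $f:N\to M$ is the tensor with local expression
$$\nabla df(x)(S)=D^2f(x)(S)-Df(x)\Gamma(x)(S)+\bar\Gamma(f(x))(f_*S),\tag{2}$$
for $S\in T_xN\otimes T_xN$. It obeys the composition rule familiar from Eells and Sampson [4]:
$$\nabla d(g\circ f)(x)(S)=\nabla dg(f(x))(f_*S)+g_*\nabla df(x)(S).\tag{3}$$
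Indeed, when (2) is inserted on the right, the two terms containing the connection of the middle manifold cancel, and (3) reduces to the ordinary chain rule.

#### 2.2.b The Exponential Map

In local coordinates,
$$\begin{aligned}\exp_xv&=x+v-\tfrac12\Gamma(x)(v\otimes v)+o(|v|^2),\\ \exp_y^{-1}(y+w)&=w+\tfrac12\bar\Gamma(y)(w\otimes w)+o(|w|^2).\end{aligned}\tag{4}$$
The first line comes from integrating twice the geodesic equation $\ddot c=-\Gamma(c)(\dot c\otimes\dot c)$, whose right side is $-\Gamma(x)(v\otimes v)+o(|v|^2)$ uniformly on $[0,1]$. The second is the inverse of the same expansion on $M$.

#### 2.2.c Derivatives of the Flow

The flow of a $C^2$ vector field is $C^2$, and its derivatives in $x$ satisfy the equations obtained by differentiating $\partial_t\phi_t=\xi\circ\phi_t$ (Hartman [8, Chapter V]). Put $\tau_s^t\equiv d\phi_{t-s}(x_s)$. In coordinates, $\tau_s^t$ and $Z_t\equiv D^2\phi_{t-s}(x_s)(S)$ therefore solve
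$$\partial_t\tau_s^t=D\xi(x_t)\tau_s^t,\qquad \dot Z_t=D\xi(x_t)Z_t+D^2\xi(x_t)\big((\tau_s^t)_*S\big),$$
with $\tau_s^s$ the identity and $Z_s=0$. Variation of constants gives the standard formula (compare [1, (70)])
$$D^2\phi_{\delta-s}(x_s)(S)=\int_s^\delta\tau_t^\delta D^2\xi(x_t)\big((\tau_s^t)_*S\big)\,dt.\tag{5}$$

## 3 Approximation of the Intrinsic Location Parameter

### 3.1 The Family of Heat Flows

The intrinsic location parameter at noise level $\gamma$ is defined in [1] to be $u^\gamma(\delta,x_0)$, where
$$\frac{\partial u^\gamma}{\partial t}=du^\gamma\cdot\xi+\frac\gamma2\nabla du^\gamma(\alpha),\qquad u^\gamma(0,\cdot)=\psi.\tag{6}$$
We adopt Hypothesis II of [1], omitting its uniqueness requirement.

**Hypothesis.** *For some $\gamma_1,\delta_1>0$, there is a $C^2$ map $(\gamma,t,x)\mapsto u^\gamma(t,x)$ from $[0,\gamma_1]\times[0,\delta_1]\times N$ to $M$ which solves (6).*

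#### 3.1.a Notation

Fix $\delta\in[0,\delta_1]$, a point $x_0\in N$, and a covariance tensor $\Sigma_0$ at $x_0$. With $x_t$, $f_t$ and $I$ as in Section 1.2, write
$$y\equiv\psi(x_\delta),\qquad J\equiv d\psi(x_\delta),\qquad \alpha_t\equiv\alpha(x_t),\qquad B_t\equiv\nabla df_t(x_t).$$
Since $f_t(x_t)=y$, every $B_t$ takes values in $T_yM$, and so $I\in T_yM$. The variance accumulated by time $t$, viewed at $x_0$ and at $x_t$ respectively, is
$$\Pi_t\equiv\Sigma_0+\int_0^t(\phi_{-s})_*\alpha_s\,ds,\qquad \Xi_t\equiv(\tau_0^t)_*\Sigma_0+\int_0^t(\tau_s^t)_*\alpha_s\,ds.\tag{7}$$

### 3.2 Theorem (PDE Version; Theorem 4.5 of [1])

*Assume the Hypothesis, and take $\Sigma_0=0$. Then $\partial_\gamma u^\gamma(\delta,x_0)|_{\gamma=0}=I$, and*
$$2I=\nabla d\psi(x_\delta)\big((\phi_\delta)_*\Pi_\delta\big)+\psi_*\Big\{\nabla d\phi_\delta(x_0)(\Pi_\delta)-\int_0^\delta(\phi_{\delta-t})_*\nabla d\phi_t(x_0)\,d\Pi_t\Big\}.\tag{8}$$

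### 3.3 Random Initial Value

Let $U_0$ be a random vector in $T_{x_0}N$ with mean zero and covariance $\Sigma_0$. Let $X^\varepsilon$ have generator $\xi+\varepsilon^2\Delta/2$ and start at $\exp_{x_0}(\varepsilon U_0)$. The martingale selected in [1, (19) and Section 4.6] is $V^\varepsilon_t=u^{\varepsilon^2}(\delta-t,X_t^\varepsilon)$. Its initial value, viewed in $T_yM$, is
$$Y_\varepsilon\equiv\exp_y^{-1}V_0^\varepsilon=\exp_y^{-1}u^{\varepsilon^2}\big(\delta,\exp_{x_0}(\varepsilon U_0)\big).$$
The approximate intrinsic location parameter of [1, (28)] is
$$\frac{\partial}{\partial(\varepsilon^2)}E[Y_\varepsilon]\Big|_{\varepsilon=0}=\lim_{\varepsilon\downarrow0}\varepsilon^{-2}E[Y_\varepsilon].\tag{9}$$

#### 3.3.a Meaning of the Expectation

When $U_0$ is unbounded, (9) needs interpretation. The maps $\exp_{x_0}$ and $\exp_y^{-1}$ may exist only locally, and even in flat space $Y_\varepsilon$ need not be integrable. For instance, let $N=M=R$, $\xi=0$, $\alpha=0$, $x_0=0$ and $\psi(x)=x^4$. Then $u^\gamma=\psi$ is the unique solution of (6), but $E[Y_\varepsilon]=\varepsilon^4E[U_0^4]$ may be infinite.

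The calculation in [1, Section 6.3] expands $Y_\varepsilon$ for fixed $U_0$ and takes expectations term by term. The next theorem covers that reading, the localized reading, and the literal one.

### 3.4 Theorem (Random Initial Value Version; Theorem 4.7 of [1])

*Assume the Hypothesis, and let $U_0$ have mean zero and covariance $\Sigma_0$. Then $I$ satisfies (8). In any charts containing $\{x_t,\,0\le t\le\delta\}$ and $y$,*
$$\begin{aligned}2I={}&J\int_0^\delta\tau_t^\delta\big[D^2\xi(x_t)(\Xi_t)-\Gamma(x_t)(\alpha_t)\big]\,dt\\&+D^2\psi(x_\delta)(\Xi_\delta)-J\tau_0^\delta\Gamma(x_0)(\Sigma_0)+\bar\Gamma(y)(J\Xi_\delta J^T).\end{aligned}\tag{10}$$
*Moreover $I$ is the approximate intrinsic location parameter in each of the following senses, where $r>0$ is any sufficiently small constant.*

*(i) Almost surely $Y_\varepsilon=\varepsilon J\tau_0^\delta U_0+\varepsilon^2Q+o(\varepsilon^2)$, for a random vector $Q$ with $E[Q]=I$.*

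*(ii) $\varepsilon^{-2}E[Y_\varepsilon;\,|\varepsilon U_0|\le r]\to I$ as $\varepsilon\downarrow0$.*

*(iii) If $Y_\varepsilon$ is defined and integrable for small $\varepsilon$, then the limit (9) exists and equals $I$ if and only if*
$$E[Y_\varepsilon;\,|\varepsilon U_0|>r]=o(\varepsilon^2).\tag{11}$$

#### 3.4.a Remarks

- Since (11) is necessary as well as sufficient, no case in which the literal statement holds has been lost. It is automatic for bounded $U_0$.
- Condition (11) also holds if $E|U_0|^k<\infty$ and $|Y_\varepsilon|\le C(1+|\varepsilon U_0|^k)$ for some $k\ge2$. For then $\varepsilon^{-2}|Y_\varepsilon|\le C(1+r^{-k})|U_0|^k$ on the event in (11) when $\varepsilon\le1$, and dominated convergence applies. In particular, finite variance suffices when $\exp_y^{-1}$ is bounded.
- If $M=N$, $\bar\Gamma=\Gamma$ and $\psi$ is the identity, then $\nabla d\psi=0$, and (10) becomes formula (34) of [1].

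## 4 Example: Geometric Brownian Motion

Take $N=(0,\infty)$, $\xi(x)=ax$ and $\alpha(x)=x^2$, with the Levi-Civita connection $\Gamma(x)=-1/x$. Let $\psi$ be the inclusion into the Euclidean line. Then $f_t(x)=e^{a(\delta-t)}x$, so (2) gives $B_t=x_\delta/x_t^2$, and (1) gives
$$I=\tfrac12x_\delta\,(\delta+\Sigma_0/x_0^2).$$
This can be checked exactly. Here $u^\gamma(t,x)=xe^{(a+\gamma/2)t}$ solves (6), and $\exp_{x_0}v=x_0e^{v/x_0}$. For Gaussian $U_0$,
$$E[Y_\varepsilon]=x_\delta\big(e^{\varepsilon^2(\delta+\Sigma_0/x_0^2)/2}-1\big)=\varepsilon^2I+O(\varepsilon^4).$$

## 5 Proof of Theorems 3.2 and 3.4

Steps I and II identify the location parameter with (1). Steps III and IV rewrite (1) as (8) and (10).

### 5.1 Step I: Integration Along the Flow

By the chain rule, the drift term of (6) cancels along the flow:
$$\frac{d}{dt}u^\gamma(\delta-t,\phi_t(x))=-\frac\gamma2K(\gamma,t,x),\tag{12}$$
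where $K(\gamma,t,x)$ is the value of $\nabla du^\gamma(\alpha)$ at $(\delta-t,\phi_t(x))$. By the Hypothesis, $K$ is continuous.

For $\gamma=0$, (12) gives $u^0(\delta-t,\phi_t(x))=\psi(\phi_\delta(x))$. Since $\phi_t$ is a local diffeomorphism, $u^0(\delta-t,\cdot)=f_t$ near $x_t$. Hence
$$u^0(\delta-t,x_t)=y,\qquad K(0,t,x_0)=B_t(\alpha_t).$$

Fix a chart about $y$. By compactness of $[0,\delta]$, the whole curve differentiated in (12) lies in this chart when $(\gamma,x)$ is near $(0,x_0)$. Integrating (12) there,
$$u^\gamma(\delta,x)=f_0(x)+\frac\gamma2\int_0^\delta K(\gamma,t,x)\,dt=f_0(x)+\gamma\,(m+o(1))\tag{13}$$
as $(\gamma,x)\to(0,x_0)$, where $m\equiv\frac12\int_0^\delta B_t(\alpha_t)\,dt$. Taking $x=x_0$ gives $\partial_\gamma u^\gamma(\delta,x_0)|_{\gamma=0}=m$, which is $I$ when $\Sigma_0=0$.

### 5.2 Step II: Averaging over the Initial Value

Let $L\equiv df_0(x_0)=J\tau_0^\delta$. Put $x=\exp_{x_0}v$ in (13). By (4) and Taylor's formula, $w\equiv u^\gamma(\delta,x)-y$ satisfies
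$$w=Lv+\tfrac12\big[D^2f_0(x_0)-L\Gamma(x_0)\big](v\otimes v)+\gamma m+o(\gamma+|v|^2).$$
By (4) again, applying $\exp_y^{-1}$ adds $\frac12\bar\Gamma(y)(Lv\otimes Lv)+o(\gamma+|v|^2)$. This supplies the third term of (2), so
$$\exp_y^{-1}u^\gamma(\delta,\exp_{x_0}v)=Lv+\tfrac12B_0(v\otimes v)+\gamma m+(\gamma+|v|^2)\,\rho(\gamma,v),$$
where $\rho(\gamma,v)\to0$ as $(\gamma,v)\to0$.

Take $r$ so small that $\rho$ is defined and bounded for $0<\gamma\le r$ and $|v|\le r$. For $\varepsilon^2\le r$, on the event $A_\varepsilon\equiv\{|\varepsilon U_0|\le r\}$,
$$\varepsilon^{-2}Y_\varepsilon=\varepsilon^{-1}LU_0+Q+(1+|U_0|^2)\,\rho(\varepsilon^2,\varepsilon U_0),\tag{14}$$
where $Q\equiv\frac12B_0(U_0\otimes U_0)+m$. Since $E[Q]=\frac12B_0(\Sigma_0)+m=I$, this proves (i).

Now integrate (14) over $A_\varepsilon$. By dominated convergence, the last two terms contribute $I+o(1)$. The first contributes $o(1)$, because $E[U_0]=0$ gives
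$$\varepsilon^{-1}\big|E[U_0;A_\varepsilon]\big|=\varepsilon^{-1}\big|E[U_0;A_\varepsilon^c]\big|\le r^{-1}E\big[|U_0|^2;A_\varepsilon^c\big]\to0.$$
This proves (ii). Splitting $E[Y_\varepsilon]$ over $A_\varepsilon$ and its complement gives (iii).

### 5.3 Step III: The Intrinsic Formula

Apply (3) to $f_0=f_t\circ\phi_t$:
$$B_0(S)=B_t\big((\phi_t)_*S\big)+J\tau_t^\delta\nabla d\phi_t(x_0)(S).\tag{15}$$
Take $S=d\Pi_t/dt$, for which $(\phi_t)_*S=\alpha_t$. Solving (15) for $B_t(\alpha_t)$ and substituting in (1),
$$2I=B_0(\Pi_\delta)-J\int_0^\delta\tau_t^\delta\nabla d\phi_t(x_0)\,d\Pi_t.$$
Expand the first term by (15) with $t=\delta$, where $B_\delta=\nabla d\psi(x_\delta)$. The result is (8).

### 5.4 Step IV: The Formula in Local Coordinates

Apply (2) to $f_s=\psi\circ\phi_{\delta-s}$, whose derivative at $x_s$ is $J\tau_s^\delta$. The chain rule and (5) give
$$\begin{aligned}B_s(S)={}&J\int_s^\delta\tau_t^\delta D^2\xi(x_t)\big((\tau_s^t)_*S\big)\,dt-J\tau_s^\delta\Gamma(x_s)(S)\\&+D^2\psi(x_\delta)\big((\tau_s^\delta)_*S\big)+\bar\Gamma(y)\big(J_*(\tau_s^\delta)_*S\big).\end{aligned}$$
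Insert this in $2I=B_0(\Sigma_0)+\int_0^\delta B_s(\alpha_s)\,ds$, and exchange the order of integration over $0\le s\le t\le\delta$.

By (7), the arguments of $D^2\xi(x_t)$, $D^2\psi(x_\delta)$ and $\bar\Gamma(y)$ sum to $\Xi_t$, $\Xi_\delta$ and $J\Xi_\delta J^T$ respectively. The terms in $\Gamma$ are already those of (10). This proves (10), and with it both theorems. ◊

## 6 Future Directions

Like [1], this article assumes the solvability of (6), and does not say which degenerate diffusions satisfy the Hypothesis. Less is needed than was assumed, however. Step I never differentiates (6) in $\gamma$: it uses only the joint continuity of $u^\gamma$ and its first two space derivatives. Also, the first equality in (13) is exact, so a modulus of continuity for $K$ in $\gamma$ would give an error bound of the kind requested in [1, Section 8].
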